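\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgm}{\mathsf{Dgm}}
\newcommand{\per}{\mathsf{Per}}
\newcommand{\tree}{\mathsf{Tree}}
\newcommand{\nest}{\mathsf{Nest}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\flt}{\mathsf{Flat}}
\newcommand{\disk}{\mathsf{Disk}}
\newcommand{\sN}{\mathsf{N}}
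\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\data}{\mathit{data}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Nb}{Nb}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{center}
{\large\bf Homotopy type of persistence map preimages in all dimensions}
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Suppose that a dissipative partial differential equation is observed only through the degree-zero persistence diagrams of its solutions, and that a neighborhood of one diagram traps the dynamics. Must the equation have an equilibrium? The answer depends on the topology of the space of functions with a given diagram. We determine the homotopy type of this space for every finite diagram, on every compact connected smooth or piecewise linear manifold except the circle and the nonplanar surfaces. It is a disjoint union, indexed by merge trees, of finite quotients of products of configuration spaces of $\R^e$. Here $e=1$, $3$ or $\infty$ according as the manifold has dimension one, two, or at least three. For a typical diagram the components are therefore products of $2$-spheres on planar domains, and are contractible in every other dimension. Every component has positive Euler characteristic, so the equilibrium exists, on Euclidean domains of any dimension.

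\section{Introduction}

Persistent homology is widely used to compress scalar fields that evolve in time. In the study of convection and of fluid flow, for example, each snapshot of a solution is replaced by a persistence diagram, and the resulting curve of diagrams is analyzed in place of the solution \cite{KLT}. To draw rigorous conclusions from such a curve, one has to know what the compression has discarded.

Cyranka, Mischaikow and Weibel \cite{CMW} proposed a test case: decide when an attracting region in the space of diagrams forces a fixed point of the underlying partial differential equation (PDE). They worked with diagrams of degree zero on a subdivided interval. They proved that the preimage of a diagram has contractible components, and deduced a fixed point theorem for ordinary differential equations. They left two problems open. One is to pass to PDEs. The other is to find the homology of the components of the preimage when the domain has higher dimension.

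Most of the later computations concern one-dimensional domains: circles and stars \cite{MW}, continuous functions on intervals and circles \cite{LB}, trees \cite{BL}, and certain graphs \cite{PGPR}. On a general finite complex the preimage is a polyhedral complex \cite{LT} that can be computed in small cases \cite{LH}. In higher dimensions, the closest work is that of Leygonie and Beers \cite{LB}. They restrict to Morse functions, record the diagrams of all degrees, and identify the components with isotopy orbits, whose homotopy types they find on many surfaces.

In this paper we treat both problems of \cite{CMW}, for diagrams of degree zero and arbitrary continuous functions, in every dimension. We need some notation to state the result. Throughout, $M$ is a compact connected piecewise linear (PL) manifold of dimension $n\ge1$, possibly with boundary; this includes smooth manifolds. We give $C(M)=C(M,\R)$ the supremum norm.

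\begin{definition}
For $f\in C(M)$ and $s<t$, let $\rho_f(s,t)$ be the number of components of $\{f<t\}$ that meet $\{f<s\}$. It is finite by compactness. The \emph{persistence diagram} $\dgm(f)$ is the multiset of points $(b,d)$, with $b<d\le\infty$, determined by
\begin{equation}\label{eq:rank}
\rho_f(s,t)=\#\{(b,d)\in\dgm(f): b<s,\ t\le d\}.
\end{equation}
\end{definition}

This is the usual sublevel set diagram in degree zero. We write $\per$ for the space of these diagrams with the bottleneck distance $d_B$. The map $\dgm\colon C(M)\to\per$ is $1$-Lipschitz \cite{CSGO}. Following \cite{CMW}, we set $\data_P=\dgm^{-1}(P)$.

\begin{definition}\label{def:tree}
Let $P\in\per$ be finite, and let $c_1<\dots<c_m$ be the finite coordinates of its points. A \emph{merge tree with diagram $P$} is a sequence $T=(T_1\to\dots\to T_m)$ of finite sets such that
\[
\#\im(T_i\to T_j)=\#\{(b,d)\in P: b\le c_i,\ c_j<d\}\qquad(i\le j).
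\]
The elements of $T_i$ are the \emph{nodes} of level $i$, and $T_m$ consists of one node, the root. The set $\ch(v)$ of \emph{children} of $v\in T_i$ is its preimage in $T_{i-1}$, where $T_0=\emptyset$. A \emph{leaf} is a node without children.

For a finite set $S$, let $\Conf_S(X)$ be the space of injections $S\to X$. We put
\[
\Conf_T(X)=\prod_{v\in T}\Conf_{\ch(v)}(X).
\]
\end{definition}

The finite group $\Aut(T)$ acts freely on $\Conf_T(X)$, because a nontrivial automorphism fixes some node whose children it permutes nontrivially.

We call $M$ \emph{admissible} if it is an interval, or a surface that embeds in $S^2$, or has dimension $n\ge3$. In these three cases we set
\[
e=1,\qquad e=3,\qquad e=\infty,
\]
respectively, where $\R^\infty=\bigcup_j\R^j$. Every compact connected domain in $\R^n$ with smooth or PL boundary is admissible. Our main result is the following.

\begin{theorem}\label{thm:main}
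Let $M$ be admissible. For every finite persistence diagram $P$ there is a homotopy equivalence
\[
\data_P\;\simeq\;\coprod_T\ \Conf_T(\R^e)/\Aut(T),
\]
where $T$ runs over the isomorphism classes of merge trees with diagram $P$.
\end{theorem}

Suppose for example that $P$ is \emph{typical}, meaning that all its coordinates are distinct, and that it has $k$ finite points. Curry \cite{Curry} showed that the number of merge trees is then
\[
\nu(P)=\prod_{(b,d)\in P,\ d<\infty}\#\{(b',d')\in P: b'<b,\ d<d'\}.
\]
Each of these trees has $k$ nodes with two children, no node with more, and no nontrivial automorphism. So $\data_P$ is homotopy equivalent to
\[
\begin{array}{ll}
2^k\nu(P)\text{ points}&\text{if }n=1,\\
\nu(P)\text{ disjoint copies of }(S^2)^k&\text{if }n=2,\\
\nu(P)\text{ points}&\text{if }n\ge3.
\end{array}
\]
The case $n=1$ is known \cite{Curry,CMW,LB}, and is included for comparison. For $n\ge3$ the answer does not depend on the topology of $M$ at all.

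The proof has two parts. In Section~\ref{sec:invariants} we replace $\data_P$ by a poset of nested connected regions of $M$. In Section~\ref{sec:type} we split this poset into one factor for each node of the tree, and identify the factors. We then draw two consequences. The preimages for finer and finer triangulations of $M$, which are the spaces asked about in \cite{CMW}, have the homology of Theorem~\ref{thm:main} as their direct limit (Corollary~\ref{cor:discrete}). For $n\ge3$, the rational homology of the preimage of an \emph{arbitrary} open set of diagrams can be computed in the space of merge trees (Theorem~\ref{thm:open}).

To see why $\R^3$ appears when the domain is a disk, take $P=\{(0,\infty),(1,2)\}$. A function in $\data_P$ has a deep well and a shallow well. Moving one around the other gives a circle of functions. This circle can be contracted by stretching the shallow well into a moat around the deep one. It can also be contracted by stretching the deep well into a moat around the shallow one. The two contractions form a sphere $S^2\simeq\Conf_2(\R^3)$. In general, the relation ``surrounds'' between regions of the plane behaves like the relation ``lies vertically above'' between points of $\R^3$.

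In Section~\ref{sec:dynamics} we return to dynamics. A dissipative semiflow that is trapped in a small neighborhood of $P$ has at least one fixed point for each merge tree with diagram $P$ (Theorem~\ref{thm:dyn}). For $n\ge3$ we also give a criterion for arbitrary attracting regions (Theorem~\ref{thm:dynopen}).

\section{Invariants of a finite persistence diagram}\label{sec:invariants}

Fix a finite diagram $P$ with coordinates $c_1<\dots<c_m$, and put $c_{m+1}=\infty$. Fix a real number $\gamma>0$ with $c_{i+1}-c_i\ge\gamma$ for all $i$, and put $t_i=c_i+\gamma/2$. In this section $M$ need not be admissible.

\subsection{Merge trees}

Let $f\in\data_P$. Every component of $\{f<t\}$ meets $\{f<s\}$ for some $s<t$. Hence \eqref{eq:rank} shows that $f\ge c_1$, and that
\begin{equation}\label{eq:const}
\pi_0\{f<t\}\to\pi_0\{f<t'\}\quad\text{is a bijection for } c_i<t\le t'\le c_{i+1}.
\end{equation}
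The sets $T(f)_i=\pi_0\{f<t_i\}$ form a merge tree $T(f)$ with diagram $P$.

For a merge tree $T$ with diagram $P$, let $X_T=\{f\in\data_P:T(f)\cong T\}$. Let $\widetilde X_T$ be the set of pairs $(f,\alpha)$, where $f\in X_T$ and $\alpha\colon T\to T(f)$ is an isomorphism. Thus $\alpha(v)$ is a connected open subset of $M$ for each node $v$. We call $\alpha$ a \emph{marking}.

\begin{lemma}\label{lem:cover}
The set $X_T$ is open and closed in $\data_P$, and $\widetilde X_T\to X_T$ is naturally a principal $\Aut(T)$-covering.
\end{lemma}

\begin{proof}
If $f,g\in\data_P$ and $\|f-g\|<\gamma/8$, then
\[
\{f<t_i-\gamma/8\}\subset\{g<t_i\}\subset\{f<t_i+\gamma/8\}\subset\{g<t_i+\gamma/4\}.
\]
By \eqref{eq:const}, the composite of two consecutive inclusions is bijective on $\pi_0$. So all three inclusions are, and we obtain an isomorphism $T(f)\cong T(g)$. This proves the first claim.

It also extends any marking $\alpha$ of $f$ to all nearby $g$. For $g$ close enough to $f$, the extension is characterized by the rule that a given nonempty compact connected subset of $\alpha(v)$ stays in the component marked $v$. Two such local sections that agree at one function therefore agree near it, and they define the covering.
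\end{proof}

\subsection{Removing short bars}

We use two operations on functions. The first is composition with a continuous nondecreasing surjection $\lambda\colon\R\to\R$. Writing $\lambda^-(t)=\min\lambda^{-1}(t)$, we have $\{\lambda f<t\}=\{f<\lambda^-(t)\}$. By \eqref{eq:rank}, the effect on the diagram is $(b,d)\mapsto(\lambda b,\lambda d)$, and points that reach the diagonal are deleted.

The second is the reconstruction operator of mathematical morphology \cite{Vincent}. Let $\mu_f(x,y)$ be the infimum of $\max f$ over the paths from $x$ to $y$. It is continuous in $(x,y)$ and $1$-Lipschitz in $f$. Moreover, $\mu_f(x,y)<t$ exactly when $x$ and $y$ lie in one component of $\{f<t\}$. For a nonempty compact set $Z\subset M$ and $h\ge0$, define
\[
R_{Z,h}f(x)=\min_{y\in Z}\ \max\{f(y)+h,\ \mu_f(x,y)\}.
\]
Then $R_{Z,h}f\in C(M)$ depends continuously on $(h,f)$, and
\begin{equation}\label{eq:R}
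\{R_{Z,h}f<t\}\text{ is the union of the components of $\{f<t\}$ that meet }Z\cap\{f<t-h\}.
\end{equation}
Write $R_h=R_{M,h}$. We have $f\le R_hf\le f+h$ and $\rho_{R_hf}(s,t)=\rho_f(s-h,t)$. So $R_h$ acts on diagrams by $(b,d)\mapsto(b+h,d)$, deleting the points with $d-b\le h$. In particular, $\dgm(R_hf)$ is finite when $h>0$.

Put $\delta(f)=d_B(\dgm(f),P)$, and let
\[
\sN_{<\eps}=\{f\in C(M):\delta(f)<\eps\},\qquad \sN_{\le\eps}=\{f\in C(M):\delta(f)\le\eps\}.
\]

\begin{proposition}\label{prop:retract}
The spaces $\sN_{<\eps}$ for $0<\eps\le\gamma/12$, and $\sN_{\le\eps}$ for $0\le\eps<\gamma/12$, are absolute neighborhood retracts (ANRs). Each of them strongly deformation retracts onto $\data_P=\sN_{\le0}$.
\end{proposition}

\begin{proof}
For $0\le s\le1$ and $0\le\delta<\gamma/12$, let $\lambda_{s,\delta}$ map each window $[c_i-\delta,\ c_i+\delta+2s\delta]$ affinely onto $[c_i-(1-s)\delta,\ c_i+(1-s)\delta]$. Extend it affinely between the windows, and with slope $1$ on the two unbounded intervals. Its slopes are at most
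\[
1+\frac{4s\delta}{\gamma-4\delta}\le1+\frac s2.
\]
It depends continuously on $(s,\delta)$ in the uniform distance, and it is the identity when $s\delta=0$. For $f\in\sN_{<\gamma/12}$ and $\delta=\delta(f)$, set
\begin{equation}\label{eq:Phi}
\Phi_sf=\lambda_{s,\delta}\circ R_{2s\delta}f.
\end{equation}
This is continuous in $(s,f)$, and equals $f$ if $s=0$ or $f\in\data_P$.

The points of $P$ are at distance at least $\gamma/2$ from the diagonal. So $\dgm(f)$ consists of one point within $\delta$ of each point of $P$, together with points that satisfy $d-b\le2\delta$. After $R_{2s\delta}$ is applied, the finite coordinates of the former points lie in the windows. Those of the latter points that survive satisfy $d-b\le2(1-s)\delta$. Therefore
\[
\delta(\Phi_sf)\le(1-s)(1+s/2)\,\delta(f)\le(1-s/2)\,\delta(f).
\]
Hence $\Phi$ restricts to the required deformation retractions.

The set $\sN_{<\eps}$ is open in a Banach space, so it is an ANR. The set $\sN_{\le\eps}$ is a retract of $\sN_{<\gamma/12}$, so it is also an ANR. For $\eps=0$ the retraction is $\Phi_1$. For $\eps>0$ it is $f\mapsto\Phi_{s(f)}f$, where $s(f)=\min\{1,\,2\max(\delta(f)-\eps,0)/\eps\}$.
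\end{proof}

\subsection{Realizations of posets}

We write $B\cC$ for the geometric realization of a poset $\cC$. An \emph{equivalence} is a weak homotopy equivalence, or a map of posets whose realization is one. Poset maps $\phi\le\psi$ have homotopic realizations. A nonempty poset is contractible if any two elements have an upper bound, or if any two have a lower bound. Homotopy colimits preserve objectwise equivalences, and also objectwise isomorphisms on rational homology. We use three further standard facts.

\begin{enumerate}
\item[(A)] (Quillen's Theorem A \cite{Quillen}.) A poset map $\phi\colon\cC\to\cD$ is an equivalence if all the posets $\{c:\phi(c)\le y\}$, $y\in\cD$, are contractible. The same holds with $\ge$ in place of $\le$.

\item[(B)] (Thomason \cite{Thomason}.) Let $F(c)\subset\cD$ be subposets that increase with $c\in\cC$, and let $\int F=\{(c,y):y\in F(c)\}\subset\cC\times\cD$. There is a natural equivalence $\hocolim_c BF(c)\to B\!\int F$.

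Consequently, if $\phi\colon\cD\to\cD'$ restricts to an equivalence $F(c)\to\cD'$ for every $c$, then $\mathrm{id}\times\phi\colon\int F\to\cC\times\cD'$ is an equivalence. Passing to opposite posets gives the same consequence when $F$ is decreasing.

\item[(C)] (Lurie \cite[Theorem A.3.1]{Lurie}.) Let $U_c$ be open subsets of a space $X$ that increase, or decrease, with $c\in\cC$. Suppose that $\{c:x\in U_c\}$ is contractible for every $x\in X$. Then $\hocolim_cU_c\to X$ is an equivalence.

If in addition every $U_c$ is contractible, we obtain natural equivalences $X\leftarrow\hocolim_cU_c\to B\cC$.
\end{enumerate}

\subsection{Nested regions}

Let $\Omega$ be a connected PL $n$-manifold without boundary. A \emph{region} in $\Omega$ is a nonempty compact connected PL submanifold of dimension $n$. Its interior is connected. By the regular neighborhood theorem, a compact subset of a nonempty connected open set $A\subset\Omega$ lies in the interior of a region contained in $A$.

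\begin{definition}
For a finite set $S$, let $\reg_S(\Omega)$ be the set of families $(K_v)_{v\in S}$ of pairwise disjoint regions in $\Omega$.

For a finite rooted tree $T$, let $\nest_T(\Omega)$ be the set of families $(K_v)_{v\in T}$ of regions such that, for every $v$, the regions $K_w$ with $w\in\ch(v)$ are pairwise disjoint and lie in $\inte K_v$.

Both sets are ordered by componentwise inclusion.
\end{definition}

Let $M^\circ$ be the interior of $M$, except that for $M=S^2$ we let $M^\circ$ be the complement of a point. Every nonempty connected open subset of $M$ meets $M^\circ$ in a nonempty connected set. For $K\in\nest_T(M^\circ)$, define
\[
W_K=\{(f,\alpha)\in\widetilde X_T: K_v\subset\alpha(v)\text{ for all }v\}.
\]
This set is open, and it decreases as $K$ increases. On $W_K$ the marking is determined by the function, so we regard $W_K$ as a subspace of $\data_P$.

\begin{lemma}\label{lem:WK}
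Each $W_K$ is nonempty and contractible.
\end{lemma}

\begin{proof}
The regions $K_v$ of level $i$ are pairwise disjoint. Let $K^i$ be their union, so that $K^1\subset\dots\subset K^m$. Let $Y$ be the space of all $g\in C(M)$ such that, for every $i$:
\begin{enumerate}
\item[(a)] $g\le c_i$ on $K_v$ for $v\in T_i$, and $g=c_i$ on $K_v$ if $v$ is a leaf;
\item[(b)] the sets $K_v$ with $v\in T_i$ lie in distinct components of $\{g<c_{i+1}\}$.
\end{enumerate}
We show that $Y$ is contractible, and that the identity of $W_K$ factors through $Y$ up to homotopy.

Choose a metric on $M$, and $\eta>0$ such that distinct regions of the same level are more than $2\eta$ apart. Put
\[
g_0=c_1+\sum_{i<m}(c_{i+1}-c_i)\min\{1,\dist(\cdot,K^i)/\eta\}.
\]
This function satisfies (a). It satisfies (b) because $\{g_0<c_{i+1}\}$ lies in the $\eta$-neighborhood of $K^i$ for $i<m$. Condition (a) is preserved by maxima and by convex combinations. Given (a), condition (b) is preserved when $g$ increases. So for $g\in Y$ the segments from $g$ to $\max(g,g_0)$ and from $\max(g,g_0)$ to $g_0$ lie in $Y$, and $Y$ is contractible.

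Let $Z$ be the union of the regions $K_v$ over the leaves $v$. Let $g\in Y$ and $c_i<t\le c_{i+1}$. By (a), the set $Z\cap\{g<t\}$ lies in $K^i$ and meets every $K_v$ of level $i$. By \eqref{eq:R} and (b), the set $\{R_{Z,0}g<t\}$ has exactly one component for each $v\in T_i$, namely the one containing $K_v$. For $t\le c_1$ it is empty. Hence $R_{Z,0}g$ has diagram $P$, and $R_{Z,0}$ is a continuous map $Y\to W_K$.

Finally, let $\lambda$ be the continuous function that equals $c_i$ on $[c_i,t_i]$ for each $i$, is affine between these intervals, and has slope $1$ on the two unbounded intervals. Put $\lambda_s=(1-s)\,\mathrm{id}+s\lambda$, and let $f\in W_K$. Since $\lambda_s$ fixes every $c_i$, the function $\lambda_sf$ has diagram $P$. Also $\lambda_sf\le f$ and $\{\lambda_sf<c_{i+1}\}=\{f<c_{i+1}\}$. Thus $\lambda_sf\in W_K$ for $0\le s\le1$, and $\lambda f$ satisfies (b).

It also satisfies (a). Indeed, $f<t_i$ on $K_v$ for $v\in T_i$. If $v$ is a leaf then $f\ge c_i$ on $K_v$, since otherwise \eqref{eq:const} would give $v$ a child. So $\lambda f\in Y$. For $c_i<t\le c_{i+1}$, every component of $\{\lambda f<t\}$ contains a region $K_v$ of level $i$, and hence $R_{Z,0}(\lambda f)=\lambda f$. The identity of $W_K$ is therefore homotopic to the composite $W_K\xrightarrow{\lambda}Y\xrightarrow{R_{Z,0}}W_K$.
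\end{proof}

\begin{theorem}\label{thm:poset}
The spaces $\widetilde X_T$ and $B\nest_T(M^\circ)$ are joined by $\Aut(T)$-equivariant equivalences.
\end{theorem}

\begin{proof}
Fix $(f,\alpha)\in\widetilde X_T$. Suppose that compact sets $L_v\subset\alpha(v)\cap M^\circ$ are given. Working from the leaves to the root, choose a region $K_v\subset\alpha(v)\cap M^\circ$ whose interior contains $L_v$ and the regions already chosen for the children of $v$. Then $K\in\nest_T(M^\circ)$ and $(f,\alpha)\in W_K$.

So the poset $\{K:(f,\alpha)\in W_K\}$ is nonempty, and any two of its elements have an upper bound. Now apply (C) and Lemma~\ref{lem:WK}. The maps are equivariant because $\Aut(T)$ permutes the sets $W_K$ by relabeling $K$.
\end{proof}

\section{The homotopy type}\label{sec:type}

From now on $M$ is admissible. We call $\Omega$ \emph{tame} in the following cases:
\begin{itemize}
\item $n=1$, and $\Omega$ is an open interval in $\R$;
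\item $n=2$, and $\Omega=\widehat\Omega\setminus(H_1\cup\dots\cup H_p)$, where $\widehat\Omega$ is $\R^2$ or the interior of a PL disk in $\R^2$, and the \emph{holes} $H_j\subset\widehat\Omega$ are $p\ge0$ disjoint closed PL disks;
\item $n\ge3$, and $\Omega$ is any connected PL manifold without boundary.
\end{itemize}
We may identify $M^\circ$ with a tame manifold. The interior of a region in a tame manifold is tame. The key step is the following.

\begin{proposition}\label{prop:reg}
If $\Omega$ is tame, then $B\reg_S(\Omega)$ and $\Conf_S(\R^e)$ are joined by a chain of equivalences that is natural for bijections of $S$. An inclusion $\Omega'\subset\Omega$ of tame $n$-manifolds induces an equivalence $\reg_S(\Omega')\to\reg_S(\Omega)$.
\end{proposition}

\subsection{Dimensions other than two}

\begin{proof}[Proof of Proposition~\ref{prop:reg} for $n\ne2$]
Let $n=1$. The contractible open sets $\prod_v\inte K_v$ cover $\Conf_S(\Omega)$. Any two of them that contain a given configuration contain a third one around it. By (C), $B\reg_S(\Omega)$ is naturally equivalent to $\Conf_S(\Omega)$. The inclusion of the latter in $\Conf_S(\R)$ is an equivalence, and both claims follow.

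Let $n\ge3$. Since $\Conf_S(\R^\infty)$ is contractible, it suffices to show that $\reg_S(\Omega)$ is contractible. It is nonempty, so we need only show that the inclusion of any nonempty finite subposet $\mathcal F$ is null-homotopic.

Choose distinct points $p^K_v\in\inte K_v$ for $K\in\mathcal F$ and $v\in S$. For every $v$ and every pair $K\ne L$ in $\mathcal F$, join $p^K_v$ to $p^L_v$ by a PL arc in $\Omega$, taken inside $\inte L_v$ if $K<L$. A finite graph does not separate a connected manifold of dimension at least three. So we can choose the arcs one at a time, each avoiding all the points and earlier arcs that belong to other elements of $S$.

Let $G_v$ be the union of the points and arcs that belong to $v$. The graphs $G_v$ are connected and pairwise disjoint. Let $\Gamma^K_v\subset G_v$ consist of the points $p_v^{L}$ with $L\le K$ and the arcs of the pairs $L'<L\le K$. This graph is connected, lies in $\inte K_v$, and increases with $K$.

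Triangulate $\Omega$ so that all these graphs and regions are subcomplexes, and let $\Nb$ denote the simplicial neighborhood in the second barycentric subdivision. In $\reg_S(\Omega)$ we have
\[
K\ \ge\ \bigl(\Nb\Gamma^K_v\bigr)_{v\in S}\ \le\ \bigl(\Nb G_v\bigr)_{v\in S}\qquad(K\in\mathcal F).
\]
The middle term is a poset map on $\mathcal F$ and the last is constant. So the inclusion of $\mathcal F$ is null-homotopic.
\end{proof}

\subsection{Planar domains}

For a region $K\subset\R^2$, let $\widehat K$ be the closed disk bounded by its outer boundary curve. A region $L$ disjoint from $K$ is either disjoint from $\widehat K$ or contained in its interior. In the second case we say that $K$ \emph{surrounds} $L$. If neither region surrounds the other, then $\widehat K\cap\widehat L=\emptyset$.

Each $K\in\reg_S(\Omega)$ thus defines a strict partial order on $S$, in which $w\prec_Kv$ means that $K_v$ surrounds $K_w$. Enlarging the regions cannot destroy this relation:
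\begin{equation}\label{eq:mono}
K\le L\ \text{ and }\ w\prec_Kv\quad\Longrightarrow\quad w\prec_Lv.
\end{equation}
Indeed, $L_w$ meets $\widehat K_v\subset\widehat L_v$.

Let $\flt_S(\Omega)\subset\reg_S(\Omega)$ consist of the families in which no region surrounds another. Let $\disk_S$ be the poset of $S$-indexed families of disjoint closed PL disks in $\R^2$. Applying (C) to the sets $\prod_v\inte D_v$ gives the standard equivalence of $B\disk_S$ with $\Conf_S(\R^2)$; compare \cite[\S5.4.5]{Lurie}. The next lemma says that regions, unlike points, do not detect the holes of $\Omega$.

\begin{lemma}\label{lem:flat}
If $\Omega\subset\R^2$ is tame, the map $\flt_S(\Omega)\to\disk_S$, $K\mapsto(\widehat K_v)_v$, is an equivalence.
\end{lemma}

\begin{proof}
The map factors through the subposet $\cD\subset\disk_S$ of families whose boundary circles lie in $\Omega$. If $D\in\cD$, then $D_v\subset\widehat\Omega$, and each hole either lies in $\inte D_v$ or misses $D_v$. So $D_v\cap\Omega$ is a disk with finitely many disjoint closed disks removed from its interior, and any two regions in it lie in a third. The poset $\{K:\widehat K\le D\}$ is the product over $v$ of these posets of regions, so it is contractible. By (A), $\flt_S(\Omega)\to\cD$ is an equivalence.

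Let $V\subset\Conf_S(\widehat\Omega)$ be the open set of configurations with at most one point in each hole. For $D\in\cD$ we have $\prod_v\inte D_v\subset V$. Given $z\in V$, let $E_v$ be the hole containing $z_v$ if there is one, and $\{z_v\}$ otherwise. The sets $E_v$ are disjoint, and $z\in\prod_v\inte D_v$ exactly when $E_v\subset\inte D_v$ for all $v$. Small regular neighborhoods of the $E_v$ form such a family $D$, and give a lower bound for any two such families. By (C), the inclusion $\cD\subset\disk_S$ is therefore equivalent to the inclusion $V\subset\Conf_S(\R^2)$.

Choose an isotopy $h_\tau$ of $\widehat\Omega$, for $\tau\ge0$, such that $h_0=\mathrm{id}$ and each $h_\tau(H_j)$ decreases to a point as $\tau\to\infty$. The open sets $h_\tau(V)$ increase with $\tau$, and their union is $\Conf_S(\widehat\Omega)$. The inclusion $V\subset h_\tau(V)$ is homotopic to a homeomorphism through the maps $h_\sigma$, $0\le\sigma\le\tau$. Hence $V\subset\Conf_S(\widehat\Omega)$ is an equivalence. So is $\Conf_S(\widehat\Omega)\subset\Conf_S(\R^2)$, because $\widehat\Omega$ is an open disk.
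\end{proof}

To handle regions that surround one another, we use weak orders, in the manner of the Fox--Neuwirth decomposition of configuration space \cite{FN}. A \emph{weak order} $\omega$ on $S$ is a partition of $S$ into linearly ordered blocks. We write $w<_\omega v$ if the block of $w$ precedes that of $v$. Let $\Pi$ be the poset of weak orders, where $\omega\le\omega'$ if $w<_\omega v$ implies $w<_{\omega'}v$. For a strict partial order $\prec$ on $S$, put
\[
\Pi(\prec)=\{\omega\in\Pi: w\prec v\text{ implies }w<_\omega v\}.
\]

\begin{lemma}\label{lem:orders}
The poset $\Pi(\prec)$ is contractible.
\end{lemma}

\begin{proof}
The open cone $U=\{h\in\R^S:h_w<h_v\text{ if }w\prec v\}$ is nonempty and convex. For $\omega\in\Pi(\prec)$, it contains the nonempty open convex cone $U_\omega=\{h:h_w<h_v\text{ if }w<_\omega v\}$. For $h\in U$, the poset $\{\omega\in\Pi(\prec):h\in U_\omega\}$ has a largest element, the weak order given by the values of $h$. Apply (C).
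\end{proof}

For $\omega\in\Pi$, define
\[
\reg_\omega(\Omega)=\{K\in\reg_S(\Omega):\omega\in\Pi(\prec_K)\},\qquad
\disk_\omega=\prod_{\sigma\text{ a block of }\omega}\disk_\sigma .
\]
An element of $\disk_\omega$ is an $S$-indexed family of disks in which disks from different blocks may overlap. Both posets increase with $\omega$.

\begin{lemma}\label{lem:omega}
If $\Omega\subset\R^2$ is tame, the map $\reg_\omega(\Omega)\to\disk_\omega$, $K\mapsto(\widehat K_v)_v$, is an equivalence.
\end{lemma}

\begin{proof}
We use induction on the number of blocks; the case of one block is Lemma~\ref{lem:flat}. Let $\sigma$ be the last block of $\omega$, and let $\omega'$ be the weak order formed by the others. For $K\in\reg_{\omega'}(\Omega)$, put
\[
\Omega_K=\Omega\setminus\bigcup_{v\notin\sigma}\widehat K_v.
\]
This domain is tame. Its holes are the maximal disks $\widehat K_v$ and the holes of $\Omega$ that lie outside them.

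The regions indexed by $\sigma$ may surround those of $K$, but no region may surround them. So the extensions of $K$ to an element of $\reg_\omega(\Omega)$ are exactly the elements of $F(K)=\flt_\sigma(\Omega_K)$. Thus $\reg_\omega(\Omega)=\int F$, where the subposets $F(K)\subset\flt_\sigma(\Omega)$ decrease as $K$ increases. Each map $F(K)\to\disk_\sigma$ is an equivalence by Lemma~\ref{lem:flat}. By (B), so is $\reg_\omega(\Omega)\to\reg_{\omega'}(\Omega)\times\disk_\sigma$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg} for $n=2$]
We first claim that
\begin{equation}\label{eq:left}
\hocolim_{\omega\in\Pi}B\reg_\omega(\Omega)\longrightarrow B\reg_S(\Omega)
\end{equation}
is an equivalence. By (B) it suffices to treat the projection $\{(\omega,L):L\in\reg_\omega(\Omega)\}\to\reg_S(\Omega)$. Fix $K\in\reg_S(\Omega)$, and consider the pairs $(\omega,L)$ with $L\ge K$. By \eqref{eq:mono}, the map $(\omega,L)\mapsto(\omega,K)$ is defined on this poset. It is at most the identity, and it retracts the poset onto a copy of $\Pi(\prec_K)$. The claim follows from Lemma~\ref{lem:orders} and (A).

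We decompose $\Conf_S(\R^3)$ in the same way. Write a configuration as $(z,h)\in(\R^2)^S\times\R^S$, and let $w\prec_{z,h}v$ mean that $z_w=z_v$ and $h_w<h_v$. Put
\[
Y_\omega=\{(z,h)\in\Conf_S(\R^3):\omega\in\Pi(\prec_{z,h})\}.
\]
This is the complement in $(\R^3)^S$ of the closed sets $\{z_w=z_v,\ h_w\le h_v\}$, taken over the pairs $w\ne v$ for which $w<_\omega v$ fails. So $Y_\omega$ is open, and it increases with $\omega$. By Lemma~\ref{lem:orders} and (C), we have an equivalence
\begin{equation}\label{eq:right}
\hocolim_{\omega\in\Pi}Y_\omega\longrightarrow\Conf_S(\R^3).
\end{equation}

It remains to compare the two diagrams. Let $C_\omega=\prod_\sigma\Conf_\sigma(\R^2)\subset(\R^2)^S$, where $\sigma$ runs over the blocks of $\omega$. The projection $Y_\omega\to C_\omega$ has convex fibers. It has a section, which sets $h_v$ equal to the position of the block of $v$. So it is a homotopy equivalence. Together with Lemma~\ref{lem:omega} and (C), this gives equivalences
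\[
B\reg_\omega(\Omega)\longrightarrow B\disk_\omega\longleftarrow
\hocolim_{D\in\disk_\omega}\ \prod_{v\in S}\inte D_v\longrightarrow C_\omega\longleftarrow Y_\omega .
\]
They are natural in $\omega$. Taking homotopy colimits over $\Pi$ and using \eqref{eq:left} and \eqref{eq:right}, we obtain the required chain. Every map in it is natural for bijections of $S$.

If $\Omega'\subset\Omega$ is tame, the inclusions $\reg_\omega(\Omega')\to\reg_\omega(\Omega)$ commute with the equivalences to $\disk_\omega$. So they are equivalences. By \eqref{eq:left}, so is $\reg_S(\Omega')\to\reg_S(\Omega)$.
\end{proof}

\subsection{The preimage of a diagram}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for every finite rooted tree $T$, the map
\begin{equation}\label{eq:split}
\nest_T(M^\circ)\longrightarrow\prod_{v\in T}\reg_{\ch(v)}(M^\circ),\qquad K\mapsto\bigl((K_w)_{w\in\ch(v)}\bigr)_{v},
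\end{equation}
is an equivalence. If $T$ has one node, the target is a point. The source is contractible because any two regions lie in a third.

Otherwise, choose a node $v$ that is not a leaf but whose children are all leaves. Let $T'$ be obtained by deleting these children. Then $\nest_T(M^\circ)=\int F$, where $F(K)=\reg_{\ch(v)}(\inte K_v)$ for $K\in\nest_{T'}(M^\circ)$. Each inclusion $F(K)\subset\reg_{\ch(v)}(M^\circ)$ is an equivalence by Proposition~\ref{prop:reg}. By (B), so is
\[
\nest_T(M^\circ)\to\nest_{T'}(M^\circ)\times\reg_{\ch(v)}(M^\circ),
\]
and the claim follows by induction.

Now let $T$ be a merge tree with diagram $P$. Theorem~\ref{thm:poset}, the map \eqref{eq:split}, and the product over $v$ of the chains in Proposition~\ref{prop:reg} join $\widetilde X_T$ to $\Conf_T(\R^e)$ by $\Aut(T)$-equivariant equivalences. These induce equivalences of homotopy orbit spaces. The two ends are principal coverings of their quotients, so $X_T$ is weakly equivalent to $\Conf_T(\R^e)/\Aut(T)$. Both spaces have the homotopy type of CW complexes; for $X_T$ this holds because it is open in the ANR $\data_P$. Hence they are homotopy equivalent. By Lemma~\ref{lem:cover}, $\data_P$ is the disjoint union of the $X_T$.
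\end{proof}

Below, Euler characteristics are taken with rational coefficients.

\begin{corollary}\label{cor:euler}
Every component of $\data_P$ has finite-dimensional rational homology and positive Euler characteristic. More precisely:
\begin{enumerate}
\item[(i)] if $n=1$, every component is contractible;
\item[(ii)] if $n=2$, the components are the spaces $X_T$, their rational homology lies in even degrees, and
\[
\chi(X_T)=\frac{\prod_{v}|\ch(v)|!}{|\Aut(T)|};
\]
\item[(iii)] if $n\ge3$, the components are the spaces $X_T$, and $X_T$ is a $K(\Aut(T),1)$. In particular it has the rational homology of a point.
\end{enumerate}
\end{corollary}

\begin{proof}
The components of $\Conf_T(\R)$ are convex, and $\Aut(T)$ permutes them freely. The space $\Conf_S(\R^3)$ has Poincar\'e polynomial $\prod_{0<j<|S|}(1+jx^2)$ \cite{FH}, so its Euler characteristic is $|S|!$. The space $\Conf_T(\R^\infty)$ is contractible. Now take quotients by the free action of the finite group $\Aut(T)$.
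\end{proof}

\begin{remark}
The numbers $1$, $3$, $\infty$ are also the suprema of the multiplicity of the first nonzero Laplace eigenvalue on an interval, on $S^2$ \cite{Cheng}, and on closed manifolds of dimension at least three \cite{CdV}. The eigenfunctions have exactly two nodal domains, so disjoint connected sets govern that problem as well. The freedom to embed graphs in dimension three, which we used above, is also the basis of \cite{CdV}.
\end{remark}

\subsection{Triangulations and open sets of diagrams}

The following principle goes back to Palais \cite{Palais}.

\begin{lemma}\label{lem:dense}
Let $E$ be a Banach space, or the direct limit of an increasing sequence of finite-dimensional vector spaces. Let $o\colon E\to C(M)$ be continuous and linear with dense image. Then $o^{-1}(U)\to U$ is an equivalence for every open set $U\subset C(M)$.
\end{lemma}

\begin{proof}
Apply (C) to the poset of nonempty convex open subsets of $U$, and to their preimages in $E$. The preimages are again nonempty, convex and open. The sets that contain a given point are closed under finite intersections.
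\end{proof}

Let $\mathcal S_1,\mathcal S_2,\dots$ be the iterated barycentric subdivisions of a triangulation of $M$. As in \cite{CMW}, a function on the vertices filters $\mathcal S_j$, each simplex receiving the largest value on its vertices. Let $\data_P(\mathcal S_j)$ be the space of vertex functions whose degree-zero diagram is $P$. Linear interpolation preserves the diagram, so $\data_P(\mathcal S_j)\subset\data_P(\mathcal S_{j+1})\subset\data_P$.

\begin{corollary}\label{cor:discrete}
With any coefficients,
\[
\varinjlim_jH_*(\data_P(\mathcal S_j))\cong\bigoplus_TH_*\bigl(\Conf_T(\R^e)/\Aut(T)\bigr).
\]
\end{corollary}

\begin{proof}
Let $E_j\subset C(M)$ be the space of functions that are linear on the simplices of $\mathcal S_j$, and let $U=\sN_{<\gamma/12}$. The deformation \eqref{eq:Phi} makes sense for vertex functions, with $\mu_f$ defined by edge paths, and it has the same effect on diagrams. So $\data_P(\mathcal S_j)\subset U\cap E_j$ is a homotopy equivalence. Lemma~\ref{lem:dense}, applied to $\bigcup_jE_j$, gives $\varinjlim H_*(U\cap E_j)\cong H_*(U)$. Now use Proposition~\ref{prop:retract} and Theorem~\ref{thm:main}.
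\end{proof}

We next let the diagram vary. Regard a merge tree as a family of sets indexed by $\R$, with $T(t)=T_i$ for $c_i<t\le c_{i+1}$ and $T(t)=\emptyset$ for $t\le c_1$. The \emph{interleaving distance} $d_I(T,T')$ is the infimum of the $\eta\ge0$ for which there are natural maps $T(t)\to T'(t+\eta)$ and $T'(t)\to T(t+\eta)$ whose composites are the structure maps. It is a metric on the set $\tree$ of isomorphism classes of merge trees with finite diagrams. The map $f\mapsto T(f)$ and the diagram map $\tree\to\per$ are $1$-Lipschitz \cite{MBW,BL}. For $\cU\subset\per$, let $\tree(\cU)$ be the subspace of trees whose diagram lies in $\cU$.

\begin{theorem}\label{thm:open}
Let $n\ge3$. For every open set $\cU\subset\per$, the path components of $\dgm^{-1}(\cU)$ correspond bijectively to those of $\tree(\cU)$, and there is an isomorphism
\[
H_*(\dgm^{-1}(\cU);\Q)\cong H_*(\tree(\cU);\Q)
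\]
that respects components and is natural in $\cU$.
\end{theorem}

\begin{proof}
Let $U=\dgm^{-1}(\cU)$, and let $U'\subset U$ consist of the functions with finite diagram. Given a compact subset of $U$, the homotopy $R_h$ keeps it in $U$ for small $h$. It moves it into $U'$ as soon as $h>0$. So $U'\subset U$ is an equivalence. It suffices to show that the map $U'\to\tree(\cU)$, $f\mapsto T(f)$, is an isomorphism on rational homology.

Consider the open balls $\mathcal B$ in the space of finite diagrams that lie in $\cU$ and have radius at most $\gamma/12$, where $\gamma$ is chosen for the center $P$ of $\mathcal B$ as in Section~\ref{sec:invariants}. Order them by inclusion. Every finite diagram in $\cU$ is the center of arbitrarily small such balls. So (C) applies to their preimages in $U'$ and in $\tree(\cU)$, and it suffices to prove the assertion over one ball $\mathcal B$.

The deformation \eqref{eq:Phi} preserves finiteness of diagrams, so it retracts the preimage of $\mathcal B$ in $U'$ onto $\data_P$. It descends to trees, by the formulas
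\[
(R_hT)(t)=\im\bigl(T(t-h)\to T(t)\bigr),\qquad(\lambda T)(t)=T(\lambda^-(t)).
\]
The induced deformation is continuous, because these formulas give
\[
d_I(R_hT,R_{h'}T')\le d_I(T,T')+|h-h'|,\qquad
d_I(\lambda T,\lambda'T')\le\mathrm{Lip}(\lambda)\,d_I(T,T')+\|\lambda-\lambda'\|.
\]
It retracts $\tree(\mathcal B)$ onto the finite discrete set of trees with diagram $P$. The map from $\data_P$ to this set is an isomorphism on rational homology, by Corollary~\ref{cor:euler}(iii).
\end{proof}

\section{Existence of fixed points for semiflows}\label{sec:dynamics}

Let a PDE generate a continuous semiflow $\varphi_t$, $t\ge0$, on a Banach space $E$. We observe one scalar field, given by a bounded linear map $o\colon E\to C(M)$ with dense image. For instance, $E$ may be $C(M)$ itself, or a Sobolev space of vector-valued functions of which $o$ selects one component. The available data are the curves $t\mapsto\dgm(o\varphi_tu)$.

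\begin{definition}
A semiflow $\varphi$ on a metric space $X$ is \emph{dissipative} if:
\begin{enumerate}
\item[(i)] for each $t>0$ the map $\varphi_t$ is locally compact, that is, every point has a neighborhood whose image is relatively compact in $X$;
\item[(ii)] some compact set $A\subset X$ attracts every compact subset of $X$.
\end{enumerate}
A \emph{fixed point} is a point $u$ with $\varphi_tu=u$ for all $t$.
\end{definition}

\begin{example}\label{ex:pde}
Suppose that $\varphi$ has a compact global attractor $\mathcal A\subset E$, and that for $t>0$ the map $\varphi_t$ sends bounded sets to relatively compact sets. This is the usual situation for dissipative parabolic equations. Let $X\subset E$ be open or closed, with $\varphi_t(\overline X)\subset X$ for all $t>0$. Then the restriction of $\varphi$ to $X$ is dissipative, with $A=\varphi_1(\mathcal A\cap\overline X)$. For closed $X$ the condition is just positive invariance, which is the hypothesis used in \cite{CMW}.
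\end{example}

We use the Lefschetz theorem for maps of compact attraction \cite{GD,Gorn}. It states that if $Z$ is an ANR and $g\colon Z\to Z$ is a locally compact map whose orbits all approach one compact subset of $Z$, then the generalized Lefschetz number of $g$ in rational homology is defined, and $g$ has a fixed point if this number is nonzero. The following consequence is standard.

\begin{lemma}\label{lem:lefschetz}
Let $\varphi$ be a dissipative semiflow on an ANR $X$, and let $Z$ be a component of $X$. Then the total homology of $Z$ is finite-dimensional over every field. If $\chi(Z)\ne0$, then $Z$ contains a fixed point.
\end{lemma}

\begin{proof}
The component $Z$ is open, closed and positively invariant. So it is an ANR, and $A\cap Z$ attracts its compact subsets. A compact subset of an ANR has a neighborhood whose inclusion factors through a finite complex up to homotopy. The semiflow carries every cycle of $Z$ into such a neighborhood of $A\cap Z$. This proves the first claim.

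The map $\varphi_{1/j}\colon Z\to Z$ is homotopic to the identity, so its Lefschetz number is $\chi(Z)$. If this is nonzero, then $\varphi_{1/j}u_j=u_j$ for some $u_j\in Z$. Being periodic, $u_j$ lies in $A$. Pass to a subsequence that converges to a point $u\in A\cap Z$. For every $t$ we get $\varphi_tu=\lim\varphi_{\lfloor jt\rfloor/j}u_j=u$.
\end{proof}

\begin{theorem}\label{thm:dyn}
Let $M$ be admissible, let $P$ be a finite diagram, and let $\gamma$ be as in Section~\ref{sec:invariants}. Let $X$ be one of the sets
\begin{align*}
&\{u\in E: d_B(\dgm(ou),P)<\eps\}, &&0<\eps\le\gamma/12,\\
&\{f\in C(M): d_B(\dgm(f),P)\le\eps\}, &&0\le\eps<\gamma/12.
\end{align*}
\begin{enumerate}
\item[(i)] Every dissipative semiflow on $X$ has a fixed point in each component of $X$. In particular, it has at least as many fixed points as there are merge trees with diagram $P$.
\item[(ii)] If $n\ge3$ and some merge tree with diagram $P$ has a nontrivial automorphism, then $X$ carries no dissipative semiflow.
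\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:retract} and Lemma~\ref{lem:dense}, $X$ is an ANR that is weakly equivalent to $\data_P$. Part (i) follows from Corollary~\ref{cor:euler} and Lemma~\ref{lem:lefschetz}.

In (ii), some component of $X$ is a $K(G,1)$ for a nontrivial finite group $G$. If a prime $p$ divides $|G|$, then $H_i(G;\mathbb F_p)\ne0$ for infinitely many $i$ \cite{Swan}. By Lemma~\ref{lem:lefschetz}, there is no dissipative semiflow on $X$.
\end{proof}

\begin{remark}
Apart from case (ii), the open set $\sN_{<\eps}\subset C(M)$ always carries a dissipative semiflow. Indeed, each of its components is then an $\ell^2$-manifold with the homotopy type of a finite complex $F$. By the classification of such manifolds \cite[Chapter IX]{BP}, it is homeomorphic to $F\times\ell^2$. On this space take $\varphi_t(x,(a_j))=(x,(\exp(-jt)a_j))$.
\end{remark}

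For an attracting region of arbitrary shape, the relevant Euler characteristic can be computed from merge trees alone.

\begin{theorem}\label{thm:dynopen}
Let $n\ge3$, let $\cU\subset\per$ be open, and let $\varphi$ be a dissipative semiflow on $X=\{u\in E:\dgm(ou)\in\cU\}$. Then every path component $\mathcal V$ of $\tree(\cU)$ has finite-dimensional rational homology. If $\chi(\mathcal V)\ne0$, the corresponding component of $X$ contains a fixed point.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dense} and Theorem~\ref{thm:open}, the components of the open set $X$ correspond to the path components of $\tree(\cU)$ and have the same rational homology. Apply Lemma~\ref{lem:lefschetz}.
\end{proof}

\section{Conclusion and Future Work}

Theorem~\ref{thm:main} describes, up to homotopy, everything that a finite degree-zero diagram forgets about a function on a Euclidean domain. In dimension at least three it forgets only the merge tree, with its symmetries. In the plane it also forgets a configuration in $\R^3$ at each branching. In no dimension does this loss obstruct the detection of fixed points.

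Two limitations should be kept in mind. First, as in \cite{CMW}, the trapping hypothesis concerns all states whose diagram lies in the given region. It is a strong hypothesis, and we have not verified it for a particular equation. Second, Corollary~\ref{cor:discrete} is a statement about the limit under subdivision, and does not describe the preimage for one fixed triangulation. Quantitative versions of our deformations, for functions with bounded gradient or for grids of given mesh, would address both points.

The manifolds we have excluded are the circle, which is treated in \cite{MW,LB}, and the nonplanar surfaces. Theorem~\ref{thm:poset} holds for these surfaces, but our identification of the factors uses planarity. We do not know the homotopy type of $\reg_S$ for a torus, even when $S$ has two elements.

Finally, one can record diagrams of higher degree. The answer then changes. For typical Morse functions on a disk, with all degrees recorded, the components are tori \cite{LB}, and their Euler characteristic vanishes as soon as there is a saddle. For which other sets of degrees does a trapped diagram force a fixed point?

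\end{document}
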